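\documentclass[11pt]{article}
\usepackage{latexsym,amsmath}
\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}

\begin{document}

\title{A short proof of dispersive estimates for the Schr\"odinger equation in dimensions $n\ge 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Cardoso, Cuevas and Vodev on $L^1\to L^\infty$ estimates without loss of derivatives for $e^{it(-\Delta+V)}$ in dimensions four and five. The proof works in every dimension $n\ge 4$, for real potentials having $k>(n-3)/2$ derivatives that are $O(\langle x\rangle^{-\delta})$ with $\delta>(n+2)/2$.
\end{abstract}

\section{Introduction and statement of results}

This paper is about the number of derivatives a potential must have for the Schr\"odinger group to disperse like the free one. Up to dimension three, decay of the potential is enough (see \cite{GS}, \cite{S}). From dimension four on, it is not. Let $G_0=-\Delta$ and $G=-\Delta+V$ act on $L^2({\bf R}^n)$, $n\ge4$, where $V$ is real and
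$$|V(x)|\le C\langle x\rangle^{-\delta},\qquad \delta>(n+2)/2.\eqno{(1.1)}$$
For $a>0$, let $\chi_a\in C^\infty({\bf R})$ vanish on $(-\infty,a]$ and equal $1$ on $[2a,\infty)$. Journ\'e, Soffer and Sogge \cite{JSS} obtained the free rate of decay for sufficiently decaying potentials with $\widehat V\in L^1$, which asks for about $n/2$ derivatives. Under (1.1) alone, Vodev \cite{V} obtained it for $e^{itG}\chi_a(G)$ with a loss of $(n-3)/2$ derivatives, and Moulin and Vodev \cite{MV} treated the low frequencies. Goldberg and Visan \cite{GV} showed that the estimate without loss can fail for compactly supported $V\in C^k$ whenever $k<(n-3)/2$.

Cardoso, Cuevas and Vodev \cite{CCV1} proved that $k>(n-3)/2$ suffices if $n=4$, $\delta>3$, or $n=5$, $\delta>5$. They conjectured the same for all $n\ge4$ when $\delta>n-1$, and in \cite{CCV2} they proved it with $(n-3)/2$ replaced by some $k_n<n/2$. Bounds for the wave operators \cite{Y}, \cite{FY} give the estimate for $k>\frac{n-2}2-\frac1{n-1}$ under stronger decay. Erdo\u{g}an and Green \cite{EG} reached the endpoint $k=(n-3)/2$ for $n=5,7$, also under stronger decay. We do not treat the endpoint.

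Write $k=k_0+\nu$ with $k_0$ an integer and $0\le\nu<1$. As in \cite{CCV1}, the class ${\cal C}^k_\delta({\bf R}^n)$ consists of the $V\in C^{k_0}$ such that $|\partial^\alpha V(x)|\le C\langle x\rangle^{-\delta}$ for $|\alpha|\le k_0$, and
$$|\partial^\alpha V(x)-\partial^\alpha V(x')|\le C\langle x\rangle^{-\delta}|x-x'|^\nu,\qquad |\alpha|=k_0,\quad |x-x'|\le1.$$
Set $L^{2,s}=\langle x\rangle^{-s}L^2$. As usual, zero is neither an eigenvalue nor a resonance if $Gw=0$ has no nontrivial solution in $L^2$ when $n\ge5$, and none in $\bigcap_{s>0}L^{2,-s}$ when $n=4$.

\begin{Theorem}
Let $n\ge4$, and let $V\in{\cal C}^k_\delta({\bf R}^n)$ be real, with $k>(n-3)/2$ and $\delta>(n+2)/2$. Then for each $a>0$,
$$\|e^{itG}\chi_a(G)\|_{L^1\to L^\infty}\le C_a|t|^{-n/2},\qquad t\ne0.\eqno{(1.2)}$$
If zero is neither an eigenvalue nor a resonance, and $P_{ac}$ is the projection onto the absolutely continuous subspace of $G$, then also
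$$\|e^{itG}P_{ac}\|_{L^1\to L^\infty}\le C|t|^{-n/2},\qquad t\ne0.\eqno{(1.3)}$$
\end{Theorem}

This contains Theorem 1.1 of \cite{CCV1}. It also proves the conjecture just mentioned, which to our knowledge has remained open.

As in \cite{V} and \cite{CCV1}, we localize at frequency $1/h$ and iterate Duhamel's formula. We cut $V$ into dyadic pieces in space and frequency. At fixed intermediate times, the integrand of each Born term then has two easy bounds: one from local decay in $L^2$, and one from the observation of \cite{JSS} that $e^{-itG_0}Ve^{itG_0}$ is bounded on $L^1$ when $\widehat V\in L^1$. Both kinds of bound occur in \cite{CCV1} and \cite{CCV2}, where they are applied on different time regions to a mollified potential. The new step is to take their geometric mean before integrating in time. This single estimate handles all terms of order at least two.

The term of order one is the commutator of $e^{itG_0}$ with an average of reflections and translations. That average is Yajima's first Born term of the wave operator \cite{Y}. It replaces the oscillatory integral estimates in Sections 4 and 5 of \cite{CCV1}.

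The estimate at bounded energies is known \cite{V}, \cite{MV}. We reprove it in Section 5 by Wiener's localization argument, which was used for dispersive estimates by Beceanu and Goldberg \cite{BG}. Thus no perturbed dispersive estimate is quoted. We use only the following classical consequences of (1.1) (see \cite{A}, \cite{K}, \cite[Chapter XIII]{RS}), and only at bounded energies:

\medskip\noindent
(S) {\it The operator $G$ has finitely many negative eigenvalues and is purely absolutely continuous on $(0,\infty)$. For $\lambda>0$ and $1/2<s<\delta-1/2$, the operators $1+(G_0-\lambda\pm i0)^{-1}V$ are invertible on $L^{2,-s}$.}

\section{Proof of Theorem 1.1}

We write $\|\cdot\|_{p\to q}$ for the norm from $L^p$ to $L^q$, computed on $L^p\cap L^2$. Integrals of operators are taken in the strong sense. Put $U(t)=e^{itG}$ and $U_0(t)=e^{itG_0}$, so that $\|U_0(t)\|_{1\to\infty}\le C|t|^{-n/2}$. For $0<h\le1$, put $E=e^{-h^2G}$ and $E_0=e^{-h^2G_0}$. The free heat kernel is positive, so the Dyson series for $E$ gives the pointwise bound
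$$|(E-E_0)f|\le \big(e^{h^2\|V\|_\infty}-1\big)E_0|f|.$$
Hence $E$ has a kernel with Gaussian decay, and for $1\le p\le\infty$,
$$\|E\|_{p\to p}\le C,\quad \|E-E_0\|_{p\to p}\le Ch^2,\quad \|E\|_{1\to2}=\|E\|_{2\to\infty}\le Ch^{-n/2}.\eqno{(2.1)}$$
The following proposition is proved in Section 4.

\begin{prop}
Under the assumptions of Theorem 1.1, there is an operator $A$, bounded on every $L^p$, $1\le p\le\infty$, which preserves $H^2$ and satisfies $[G_0,A]=V$ there.
\end{prop}

Differentiating $U_0(t-s)AU_0(s)$ and $e^{-(h^2-s)G_0}Ae^{-sG_0}$ in $s$, and integrating back, we obtain
$$F(t):=i\int_0^tU_0(t-s)VU_0(s)\,ds=[U_0(t),A],\eqno{(2.2)}$$
$$\|[A,E_0]\|_{p\to p}\le h^2\|V\|_\infty.\eqno{(2.3)}$$
Theorem 1.1 will follow from a semi-classical estimate and from an estimate at bounded energies. The latter is proved in Section 5.

\begin{Theorem}
Under the assumptions of Theorem 1.1, let $\psi\in C_0^\infty((0,\infty))$. There are $C,h_0>0$ such that for $0<h\le h_0$ and $t\neq0$,
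$$\big\|U(t)\psi(h^2G)-U_0(t)\psi(h^2G_0)-[U_0(t)\psi(h^2G_0),A]\big\|_{1\to\infty}\le Ch^{1/2}|t|^{-n/2}.\eqno{(2.4)}$$
\end{Theorem}

\begin{prop}
Assume (1.1). Let $\lambda>0$, or let $\lambda=0$ and suppose that zero is neither an eigenvalue nor a resonance. There is $\kappa>0$ such that for each $\psi\in C_0^\infty((\lambda-\kappa,\lambda+\kappa))$,
$$\|U(t)\psi(G)\|_{1\to\infty}\le C_\psi|t|^{-n/2},\qquad t\ne0.\eqno{(2.5)}$$
\end{prop}

Take $\psi(\mu)=\mu\chi_a'(\mu)$, so that $\chi_a(h_0^2\mu)=2\int_0^{h_0}\psi(h^2\mu)\,dh/h$, and integrate (2.4) against $dh/h$. The operators $A$ and $\chi_a(h_0^2G_0)$ are bounded on $L^1$ and $L^\infty$, so we get
$$\|U(t)\chi_a(h_0^2G)\|_{1\to\infty}\le C|t|^{-n/2}.$$
The function $\chi_a(\mu)-\chi_a(h_0^2\mu)$ belongs to $C_0^\infty((0,\infty))$, so (2.5) and a partition of unity give (1.2). If zero is not an eigenvalue, then by (S) we have $P_{ac}-\chi_a(G)=\zeta(G)$ for a smooth $\zeta$ supported in an arbitrarily small neighbourhood of $[0,2a]$. So (1.3) follows in the same way.

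\medskip
{\it Proof of Theorem 2.2.} We localize in energy by convolution in time. For $\zeta\in C_0^\infty({\bf R})$, define $g_\zeta$ by $\int e^{-is\mu}g_\zeta(s)\,ds=\zeta(h^2\mu)$. Then $g_\zeta$ is a Schwartz function rescaled to width $h^2$, and
$$(g_\zeta*U)(t)=U(t)\zeta(h^2G),\qquad \int|g_\zeta(s)|\langle s/h^2\rangle^{n/2}ds\le C.\eqno{(2.6)}$$
The same identity holds for $U_0$ and $G_0$. Let $S^\pm(t)=1_{\{\pm t>0\}}U(t)$ and $S_0^\pm(t)=1_{\{\pm t>0\}}U_0(t)$. Duhamel's formula reads
$$S^\pm=S_0^\pm\pm iS_0^\pm*VS^\pm.\eqno{(2.7)}$$
Set $\widetilde\psi(\mu)=e^{2\mu}\psi(\mu)$, choose $\varphi\in C_0^\infty((0,\infty))$ equal to $1$ on ${\rm supp}\,\psi$, and put
$$u_\zeta^\pm=g_\zeta*S_0^\pm,\qquad v^\pm=g_{\widetilde\psi}*S^\pm.$$
In the $L^2$ operator norm these functions are bounded, and rapidly decreasing as $t\to\mp\infty$. So the convolutions below converge absolutely. Since $g_\varphi*g_{\widetilde\psi}=g_{\widetilde\psi}$, formulas (2.6) and (2.7) give
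$$U(t)\psi(h^2G)=E\big(v^+(t)+v^-(t)\big)E,\qquad v^\pm=u^\pm_{\widetilde\psi}\pm iu^\pm_\varphi*Vv^\pm.\eqno{(2.8)}$$
Iterating the second identity produces the Born terms
$$T_0^\pm=u^\pm_{\widetilde\psi},\qquad T_m^\pm=\pm iu_\varphi^\pm*VT^\pm_{m-1},\quad m\ge1.$$
They are estimated in Section 3, where we prove the following.

\begin{prop}
There is $C>0$ such that for all $0<h\le1$, $m\ge1$ and $t\ne0$,
$$\int\big\|\langle x\rangle^{-\delta/2}u_\varphi^\pm(s)\langle x\rangle^{-\delta/2}\big\|_{2\to2}\,ds\le Ch,\eqno{(2.9)}$$
$$\|ET_m^\pm(t)E\|_{1\to\infty}\le C^mh^{m-3/2}|t|^{-n/2}.\eqno{(2.10)}$$
\end{prop}

By (2.9), the remainder after $m$ iterations of (2.8) has norm $O((Ch)^m)$ from $L^2$ to $L^{2,-\delta/2}$, uniformly in $t$. Also, $E$ maps $C_0^\infty$ into $L^{2,\delta/2}$. For small $h$ we therefore have
$$U(t)\psi(h^2G)=\sum_{m\ge0}E\big(T_m^+(t)+T_m^-(t)\big)E$$
as forms on $C_0^\infty$. By (2.10), the terms with $m\ge2$ contribute $O(h^{1/2}|t|^{-n/2})$ from $L^1$ to $L^\infty$.

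For the other two terms, put $\Phi=U_0(t)\widetilde\psi(h^2G_0)$, so that $\|\Phi\|_{1\to\infty}\le C|t|^{-n/2}$. By (2.2),
$$T_0^+(t)+T_0^-(t)=\Phi,\qquad T_1^+(t)+T_1^-(t)=(g_{\widetilde\psi}*F)(t)=[\Phi,A].$$
In $E(\Phi+[\Phi,A])E$, replace $E$ by $E_0$ and commute $E_0$ with $A$. By (2.1) and (2.3), the error is $O(h^2|t|^{-n/2})$. What remains is $E_0\Phi E_0+[E_0\Phi E_0,A]$. Since $E_0\Phi E_0=U_0(t)\psi(h^2G_0)$, this proves (2.4).
\eproof

\section{Study of the operators $T_m$}

In this section we prove Proposition 2.4. Let $\eta_R$ be the characteristic function of the ball $|x|\le3R$. The regularity of $V$ enters the paper only through the following decomposition.

\begin{lemma}
The potential $V$ is the sum of a countable family of functions $W\in C_0^\infty$, each with parameters $R,N\ge1$ and $M>0$, such that
$$W=\eta_RW,\quad \|\partial^\alpha W\|_\infty\le C_\alpha MN^{|\alpha|},\quad \sum_WMR^{(n+2)/2}N^{(n-3)/2}<\infty.\eqno{(3.1)}$$
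These functions also satisfy
$$\|\widehat W\|_1\le CM(RN)^{n/2},\qquad \|W\|_{H^s}+\|xW\|_{H^s}\le C_sMR^{(n+2)/2}N^s,\quad s\ge0.\eqno{(3.2)}$$
\end{lemma}

{\it Proof.} Let $R$ and $N$ run over $1,2,4,\dots$. Take a smooth dyadic partition of unity $1=\sum\beta_R$, where $\langle x\rangle\sim R$ and $|x|\le2R$ on ${\rm supp}\,\beta_R$. Then $\beta_RV$ has $C^k$ norm $O(R^{-\delta})$. Choose $\rho\in C_0^\infty(|x|<1)$ with integral $1$ and with vanishing moments of orders $1,\dots,k_0$. Put $\rho_N(x)=N^n\rho(Nx)$, and set
$$W_{R,1}=\rho*(\beta_RV),\qquad W_{R,N}=(\rho_N-\rho_{N/2})*(\beta_RV),\quad N\ge2.$$
The kernels $\partial^\alpha(\rho_N-\rho_{N/2})$ annihilate polynomials of degree at most $k_0$. So Taylor's formula gives (3.1) with $M=R^{-\delta}N^{-k}$.

The Sobolev bounds follow from (3.1) for integer $s$, and for other $s$ by interpolation. Finally, (3.1) gives $\|\langle\xi/N\rangle^n\widehat W\|_2\le CMR^{n/2}$, and the Cauchy--Schwarz inequality gives the bound for $\|\widehat W\|_1$.
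\eproof

The next lemma is a form of the free local decay estimates of \cite[Section 2]{V}.

\begin{lemma}
Let $u=u_\zeta^\pm$ with $\zeta\in C_0^\infty((0,\infty))$. For $0<h\le1$, $R,R'\ge1$ and $t\in{\bf R}$,
$$\|\eta_Ru(t)E\|_{1\to2}+\|Eu(t)\eta_R\|_{2\to\infty}\le Ch^{-n/2}\langle t/(hR)\rangle^{-n/2},\eqno{(3.3)}$$
$$\|\eta_Ru(t)\eta_{R'}\|_{2\to2}\le C\langle t/(hRR')\rangle^{-n/2}.\eqno{(3.4)}$$
\end{lemma}

{\it Proof.} By (2.1), unitarity and the free dispersive estimate,
$$\|\eta_RU_0(t)E\|_{1\to2}\le C\min\big(h^{-n/2},R^{n/2}|t|^{-n/2}\big)\le Ch^{-n/2}\langle t/(hR)\rangle^{-n/2}.\eqno{(3.5)}$$
Since $h^2\le hR$, (2.6) shows that this bound survives convolution with $|g_\zeta|$. Together with duality, this gives (3.3).

For (3.4), note that $u(t)$ is uniformly bounded on $L^2$. So we may assume $|t|\ge C_0hRR'$, with a large constant $C_0\ge1$. As $t-s$ has the sign of $t$ when $|s|<|t|$,
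$$\big\|u(t)-1_{\{\pm t>0\}}U_0(t)\zeta(h^2G_0)\big\|_{2\to2}\le\int_{|s|\ge|t|}|g_\zeta(s)|\,ds\le C\langle t/h^2\rangle^{-n/2},$$
which is acceptable. The kernel of $U_0(t)\zeta(h^2G_0)$ is
$$(2\pi h)^{-n}\int\exp\Big(\frac{it}{h^2}\Big(|\xi|^2+\frac ht(x-y)\cdot\xi\Big)\Big)\zeta(|\xi|^2)\,d\xi.$$
If $|x|\le3R$ and $|y|\le3R'$, then $h|x-y|/|t|\le6/C_0$. Since $\zeta$ vanishes near zero, the phase is uniformly nonstationary, and $n$ integrations by parts bound the kernel by $C(h/|t|)^n$. Thus the Hilbert--Schmidt norm of $\eta_RU_0(t)\zeta(h^2G_0)\eta_{R'}$ is at most
$$C(RR')^{n/2}(h/|t|)^n\le C(hRR'/|t|)^{n/2}.$$
\eproof

We have $\langle x\rangle^{-\sigma}\le C\sum_RR^{-\sigma}\eta_R$ for $\sigma>0$, with $R$ dyadic. So (3.4) bounds the left side of (2.9) by $Ch\sum_{R,R'}(RR')^{1-\delta/2}\le Ch$.

To prove (2.10), fix the sign and expand each of the $m$ factors $V$ by Lemma 3.1. Up to a factor $(\pm i)^m$, the operator $ET_m^\pm(t)E$ is the sum over all $(W_1,\dots,W_m)$ of the integrals of
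$$D=Eu_m(\tau_m)W_mu_{m-1}(\tau_{m-1})\cdots W_1u_0(\tau_0)E$$
over the hyperplane $\tau_0+\dots+\tau_m=t$. Here $u_j=g_j*S_0^\pm$, with $g_0=g_{\widetilde\psi}$ and $g_j=g_\varphi$ for $j\ge1$. Let $R_j,N_j,M_j$ be the parameters of $W_j$. Set $R_0=R_{m+1}=1$, and $r_j=hR_jR_{j+1}$ for $0\le j\le m$. We bound $D$ in two ways.

First, write $W_j=\eta_{R_j}W_j\eta_{R_j}$. Using (3.3) at the two ends and (3.4) in between, we get
$$\|D\|_{1\to\infty}\le C^mh^{-n}\prod_{j=0}^m\langle\tau_j/r_j\rangle^{-n/2}\prod_{j=1}^mM_j.\eqno{(3.6)}$$

Second, we claim that
$$\|D\|_{1\to\infty}\le C^m|t|^{-n/2}\prod_{j=1}^mM_j(R_jN_j)^{n/2}.\eqno{(3.7)}$$
Indeed, $D$ is the integral over $\pm s_0,\dots,\pm s_m>0$ of $\prod_j g_j(\tau_j-s_j)$ times
$$D'=EU_0(s_m)W_m\cdots W_1U_0(s_0)E=EU_0(s)\widetilde W_m\cdots\widetilde W_1E,$$
where $s=s_0+\dots+s_m$, $\widetilde W_j=U_0(-\sigma_j)W_jU_0(\sigma_j)$ and $\sigma_j=s_0+\dots+s_{j-1}$. The operator $U_0(-\sigma)e^{ix\cdot\xi}U_0(\sigma)$ is a translation followed by multiplication by a function of modulus one. Hence, as in \cite{JSS}, $\widetilde W_j$ has norm at most $\|\widehat W_j\|_1$ on both $L^1$ and $L^2$. Estimating $U_0(s)$ either from $L^1$ to $L^\infty$ or on $L^2$, and using (2.1), we find
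$$\|D'\|_{1\to\infty}\le Ch^{-n}\langle s/h^2\rangle^{-n/2}\prod_{j=1}^m\|\widehat W_j\|_1.$$
Since $t-s=\sum(\tau_j-s_j)$,
$$h^{-n}\langle s/h^2\rangle^{-n/2}\le C^m|t|^{-n/2}\prod_{j=0}^m\big\langle(\tau_j-s_j)/h^2\big\rangle^{n/2}.$$
Now (3.7) follows from (2.6) and (3.2).

Raise (3.6) to the power $3/n$, raise (3.7) to the power $1-3/n$, and multiply:
$$\|D\|_{1\to\infty}\le C^mh^{-3}|t|^{-(n-3)/2}\prod_{j=0}^m\langle\tau_j/r_j\rangle^{-3/2}\prod_{j=1}^mM_j(R_jN_j)^{(n-3)/2}.\eqno{(3.8)}$$
At each point of the hyperplane, some $\tau_\ell$ satisfies $|\tau_\ell|\ge|t|/(m+1)$. Bound that factor by $((m+1)r_\ell/|t|)^{3/2}$ and integrate the other $m$ factors over ${\bf R}$. This gives
$$\int_{\tau_0+\dots+\tau_m=t}\ \prod_{j=0}^m\langle\tau_j/r_j\rangle^{-3/2}d\tau\le C^m|t|^{-3/2}\sum_{\ell=0}^mr_\ell^{1/2}\prod_{j=0}^mr_j\le C^m|t|^{-3/2}h^{m+3/2}\prod_{j=1}^mR_j^{5/2},$$
because $\prod r_j=h^{m+1}\prod R_j^2$ and $r_\ell\le h\prod R_j$. Summing over the pieces, we conclude that
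$$\|ET_m^\pm(t)E\|_{1\to\infty}\le C^mh^{m-3/2}|t|^{-n/2}\Big(\sum_WMR^{(n+2)/2}N^{(n-3)/2}\Big)^m.$$
By (3.1), this is (2.10).
\eproof

\section{Proof of Proposition 2.1}

We first solve the commutator equation for one piece $W$ from Lemma 3.1. For $\omega\in{\bf S}^{n-1}$, put
$$b_\omega(\sigma)=\frac{-i}{(2\pi)^n}\int_0^\infty e^{ir\sigma}\,\widehat W(r\omega)\,r^{n-2}dr.$$
This function is smooth, with derivatives bounded uniformly in $\omega$. Fourier inversion in polar coordinates gives $W(x)=\int b_\omega'(x\cdot\omega)\,d\omega$. Define
$$A_Wf(x)=\int_{{\bf S}^{n-1}}\int_0^\infty b_\omega(x\cdot\omega+\tau)f(x+2\tau\omega)\,d\tau\,d\omega.$$
For $f\in C_0^\infty$, differentiation under the integral sign gives
$$[\Delta,A_W]f(x)=\int_{{\bf S}^{n-1}}\int_0^\infty\partial_\tau\big(b_\omega'(x\cdot\omega+\tau)f(x+2\tau\omega)\big)\,d\tau\,d\omega=-W(x)f(x).$$
That is, $[G_0,A_W]=W$ on $C_0^\infty$.

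The substitution $\sigma=x\cdot\omega+\tau$ shows that
$$|A_Wf(x)|\le\int_{{\bf S}^{n-1}}\int_{\bf R}|b_\omega(\sigma)|\,\big|f\big(x-2(x\cdot\omega)\omega+2\sigma\omega\big)\big|\,d\sigma\,d\omega.$$
For fixed $\omega$ and $\sigma$, the argument of $f$ is the image of $x$ under an isometry of ${\bf R}^n$. Hence $\|A_W\|_{p\to p}\le\iint|b_\omega(\sigma)|\,d\sigma\,d\omega$ for every $p$. The function $r^{n-2}\widehat W(r\omega)$ vanishes at $r=0$, so the Cauchy--Schwarz inequality and Plancherel's theorem give
$$\|A_W\|_{p\to p}^2\le C\iint\langle\sigma\rangle^2|b_\omega(\sigma)|^2d\sigma\,d\omega\le C\int_{{\bf S}^{n-1}}\int_0^\infty\Big(|r^{n-2}\widehat W|^2+|\partial_r(r^{n-2}\widehat W)|^2\Big)dr\,d\omega.$$
By Hardy's inequality, $\int_0^\infty r^{2n-6}|\widehat W|^2dr\le C\int_0^\infty r^{2n-4}|\partial_r\widehat W|^2dr$. Therefore, by (3.2),
$$\|A_W\|_{p\to p}\le C\Big(\int|\xi|^{n-3}\big(|\widehat W|^2+|\nabla\widehat W|^2\big)d\xi\Big)^{1/2}\le CMR^{(n+2)/2}N^{(n-3)/2}.$$
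By (3.1), the series $A=\sum_WA_W$ converges in norm on every $L^p$, and $\sum_WW$ converges uniformly to $V$. Since $G_0$ is closed and $C_0^\infty$ is dense in $H^2$, we obtain $Af\in H^2$ and $G_0Af=AG_0f+Vf$ for all $f\in H^2$.
\eproof

\section{Proof of Proposition 2.3}

Take $h=1$. Choose $\epsilon>0$ with $2\epsilon<\delta-(n+2)/2$, and set
$$X=L^{2,-1-\epsilon}\subset Y=L^{2,-n/2-\epsilon}.$$
Multiplication by $V$ maps $X$ into $Y^*$ and $Y$ into $X^*$, and $Y^*\subset X^*$. Unitarity and the free dispersive estimate give $\|\eta_RU_0(t)\eta_{R'}\|_{2\to2}\le C\langle t/(RR')\rangle^{-n/2}$. Summing this bound and (3.5) over dyadic $R,R'$, we get
$$\int\big(\|U_0(t)\|_{X^*\to X}+\|U_0(t)E\|_{L^1\to X}\big)dt<\infty,\eqno{(5.1)}$$
$$\|U_0(t)\|_{Y^*\to Y}+\|U_0(t)E\|_{L^1\to Y}\le C\langle t\rangle^{-n/2}.\eqno{(5.2)}$$
Fix a sign and put $K(t)=\pm iS_0^\pm(t)V$. Then $\|K(t)\|_{Z\to Z}$ is integrable for $Z=X,Y$, and $\|K(t)\|_{X\to Y}\le C\langle t\rangle^{-n/2}$. Moreover,
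$$\widehat K(\lambda):=\int e^{-i\lambda t}K(t)\,dt=-(G_0-\lambda\pm i0)^{-1}V.$$

The inverse $Q=(1-\widehat K(\lambda))^{-1}$ exists on both $X$ and $Y$. For $\lambda>0$ this is (S). For $\lambda=0$, Hardy's inequality and elliptic regularity show that $G_0^{-1}V$ maps $Y$ into $L^{2,-1}\cap H^2_{loc}$, so it is compact from $Y$ to $X$. If $Q$ did not exist, there would be a nonzero $w\in X$ with $w=-G_0^{-1}Vw$, and so $Gw=0$. Here $Vw\in Y^*\subset L^1\cap L^2$. The Hardy--Littlewood--Sobolev inequality then gives $w\in L^2$ if $n\ge5$. If $n=4$, it gives $w\in L^q$ for all $2<q<\infty$, and hence $w\in L^{2,-s}$ for all $s>0$. Both cases are excluded by hypothesis. (The condition used in \cite{MV}, that $1+VG_0^{-1}$ be invertible on $L^1$, excludes $w$ too, since $Vw$ would lie in its kernel.)

Choose a Schwartz function $\gamma$ with $\widehat\gamma=1$ on $[-1,1]$, and put
$$\gamma_\kappa(t)=\kappa e^{i\lambda t}\gamma(\kappa t),\qquad L=\gamma_\kappa*K-\gamma_\kappa\widehat K(\lambda).$$
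For $Z=X,Y$, dominated convergence gives
$$\int\|L(t)\|_{Z\to Z}\,dt\le\int\|K(s)\|_{Z\to Z}\,\|\gamma(\cdot-\kappa s)-\gamma\|_{L^1}\,ds\longrightarrow0\qquad(\kappa\to0).$$
So we can fix $\kappa$ such that, for both signs,
$$\int\|QL(t)\|_{Z\to Z}\,dt\le2^{-n}\quad(Z=X,Y),\qquad \|QL(t)\|_{X\to Y}\le C\langle t\rangle^{-n/2}.\eqno{(5.3)}$$

Let $\psi\in C_0^\infty((\lambda-\kappa,\lambda+\kappa))$ and $\widetilde\psi(\mu)=e^{2\mu}\psi(\mu)$. For $f\in C_0^\infty$ with $\|f\|_1=1$, set
$$v(t)=(g_{\widetilde\psi}*S^\pm)(t)Ef,\qquad v_0(t)=(g_{\widetilde\psi}*S_0^\pm)(t)Ef.$$
As in (2.8), it suffices to show that $\|Ev(t)\|_\infty\le C|t|^{-n/2}$. We have $\|v(t)\|_2\le C$. By (5.1) and (5.2), we also have $\int\|v_0\|_Xdt\le C$ and $\|v_0(t)\|_Y\le C\langle t\rangle^{-n/2}$.

Formula (2.7) gives $v=v_0+K*v$. Since $\gamma_\kappa*v=v$, we have $K*v=L*v+\widehat K(\lambda)v$, and therefore
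$$v=Qv_0+QL*v.\eqno{(5.4)}$$
By (5.3), the Neumann series for (5.4) converges to $v$ in $L^\infty({\bf R};X)$, and it also converges in $L^1({\bf R};X)$. Thus $\int\|v\|_Xdt\le C$.

Let $p(T)=\sup_{|t|\ge T}\|v(t)\|_Y$. In $\int QL(s)v(t-s)\,ds$, use the $X\to Y$ bound of (5.3) where $|s|\ge|t|/2$, and the $Y\to Y$ bound elsewhere. This gives
$$p(T)\le CT^{-n/2}+2^{-n}p(T/2).$$
As $p$ is bounded, iteration yields $p(T)\le CT^{-n/2}$.

Finally, write $Ev=Ev_0+EK*v$. The bound $\|EU_0(s)E\|_{1\to\infty}\le C\langle s\rangle^{-n/2}$ gives $\|Ev_0(t)\|_\infty\le C\langle t\rangle^{-n/2}$. By duality from (5.2) and (5.1),
$$\|EK(s)\|_{X\to L^\infty}\le C\langle s\rangle^{-n/2},\qquad \int\|EK(s)\|_{Y\to L^\infty}\,ds\le C.$$
Splitting the convolution at $|s|=|t|/2$ once more, we obtain
$$\|Ev(t)\|_\infty\le C|t|^{-n/2}\Big(1+\int\|v\|_X\,ds\Big)+Cp(|t|/2)\le C|t|^{-n/2}.$$
\eproof

\end{document}
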